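# A short proof of the Leman–Pardo hitting-time theorem for logistic branching processes in a Brownian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leman and Pardo expressed the Laplace transforms of the downward passage times of a logistic branching process in a Brownian environment through a Riccati equation, and computed the mean extinction time. We give a short, elementary proof of their whole theorem, including existence and uniqueness of the Riccati solution. One two-sided bound gives the convergence of the integrals, the vanishing of the boundary terms and the formula for the mean. One change of variables gives the Riccati form and the value of the eigenfunction at zero.

## 1. The theorem

Fix $b\in\mathbb R$, $\gamma,\sigma\ge0$, $c>0$ and a measure $\mu$ on $(0,\infty)$ with $\int(1\wedge u^2)\,\mu(du)<\infty$. Put

$$
\psi(z)=-bz+\gamma^2z^2+\int_{(0,\infty)}\big(e^{-zu}-1+zu\mathbf 1_{\{u<1\}}\big)\mu(du),
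\qquad \omega(z)=cz+\tfrac12\sigma^2z^2 .
$$

As in [LP], we assume throughout that, for some $\vartheta>0$,

$$
\psi>0\ \text{ on }[\vartheta,\infty),\qquad\text{and}\qquad \int_{[1,\infty)}\log u\,\mu(du)<\infty. \tag{H}
$$

Under $\mathbb P_x$, the process $Z$ solves

$$
\begin{aligned}
Z_t=x&+\int_0^t(bZ_s-cZ_s^2)\,ds+\int_0^t\sqrt{2\gamma^2Z_s}\,dB_s+\sigma\int_0^tZ_s\,dW_s\\
&+\int_0^t\!\int_{[1,\infty)}\!\int_0^{Z_{s-}}u\,N(ds,du,dv)+\int_0^t\!\int_{(0,1)}\!\int_0^{Z_{s-}}u\,\widetilde N(ds,du,dv).
\end{aligned}\tag{1}
$$

Here $B$ and $W$ are Brownian motions, $N$ is a Poisson random measure with intensity $ds\,\mu(du)\,dv$, the three are independent, and $\widetilde N$ is the compensated measure. By [PP, Theorem 1], equation (1) has a unique non-negative càdlàg strong solution up to the explosion time $\lim_n\tau_n$, where $\tau_n=\inf\{t:Z_t\ge n\}$. Its generator is

$$
\mathcal UF(x)=(bx-cx^2)F'(x)+\big(\gamma^2x+\tfrac12\sigma^2x^2\big)F''(x)
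+x\int\big(F(x+u)-F(x)-uF'(x)\mathbf 1_{\{u<1\}}\big)\mu(du).
$$

Let $T_a=\inf\{t\ge0:Z_t\le a\}$, and define

$$
m(z)=\int_0^z\frac{\psi(u)}{\omega(u)}\,du,\qquad I(z)=\int_0^ze^{m(u)}du,\qquad \varphi=I^{-1},\qquad r=\frac{\varphi'}{\sqrt{\omega\circ\varphi}} .
$$

The integral defining $m$ converges by (H), since $\int_0^1(1\wedge zu)\,dz/z=1+\log u$ for $u\ge1$. As $m$ increases on $[\vartheta,\infty)$, the map $I$ is a bijection of $[0,\infty)$, and $\varphi'=e^{-m\circ\varphi}$. We use the conventions $e^{-\infty}=1/\infty=0$.

**Theorem.** *Assume (H) and let $\lambda>0$.*

**(i)** *The equation $y'=y^2-\lambda r^2$ has exactly one non-negative solution $y_\lambda$ on $(0,\infty)$ that vanishes at infinity. This solution is integrable at $0$.*

**(ii)** *The function*

$$
h_\lambda(x)=1+\lambda\int_0^\infty\frac{e^{-xz-m(z)}}{\omega(z)}\,e^{-\int_0^{I(z)}y_\lambda}\int_0^z e^{\,m(u)+2\int_0^{I(u)}y_\lambda}\,du\,dz \tag{2}
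$$

*is finite, positive, non-increasing and $C^2$ on $(0,\infty)$, where it satisfies $\mathcal Uh_\lambda=\lambda h_\lambda$. Moreover,*

$$
h_\lambda(0)=\exp\Big\{\int_0^\infty y_\lambda(v)\,dv\Big\}\in(1,\infty]. \tag{3}
$$

**(iii)** *For $x>0$ and $0\le a\le x$,*

$$
\mathbb E_x\big[e^{-\lambda T_a}\big]=\frac{h_\lambda(x)}{h_\lambda(a)}. \tag{4}
$$

*If $\mathbb P_x(T_0<\infty)>0$ for some $x>0$, then $h_\lambda(0)<\infty$ and (4) holds for all $x\ge a\ge0$.*

**(iv)** *For $x>0$ and $0\le a\le x$,*

$$
\mathbb E_x[T_a]=\int_0^\infty du\,e^{m(u)}\int_u^\infty\frac{e^{-m(z)}}{\omega(z)}\big(e^{-az}-e^{-xz}\big)\,dz. \tag{5}
$$

This contains the main theorem of Leman and Pardo [LP, Theorem 1.6]. They state (3), (4) and the case $a=0$ of (5) under the additional hypothesis that $T_0<\infty$ almost surely. Part (i) is a separate lemma in their paper, and we prove it too.

## 2. Earlier proofs and what is new

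**Lambert** [La, Theorem 3.9] introduced the Riccati equation. He obtained the Laplace transform and the mean of $T_0$ when $\sigma=0$.

**Leman and Pardo** [LP] adapted his method. They refer to his argument for the Riccati lemma and then proceed in six steps. These include asymptotic estimates of the integrand in (2), a uniqueness theorem for a singular boundary value problem solved by the resolvent, and a partial differential equation for the mean.

**Foucart and Vidmar** [FV, Theorems 2.8 and 2.11] gave the simplest earlier treatment of the passage times that I know. It builds on the dualities in [Fo]. For a larger class of processes, assumed not to explode, they prove the analogue of (4) with the eigenfunction

$$
x\int_0^\infty e^{-xz}f(z)\,dz,\qquad\text{where $f$ is positive, increasing and }(\omega f')'+\psi f'=\lambda f .
$$

They take $f$ from Feller's theory of one-dimensional diffusions, and then verify that its transform is an eigenfunction [FV, Lemma 5.4]. Under (H), non-explosion follows from their classification of attracting boundaries [FV, Theorem 2.3 and Proposition 2.6]. To recover the Leman–Pardo theorem from these statements, one must still prove (i), identify the eigenfunction with (2), and prove (3) and (5).

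**The present proof.** The formulas are known, and the contribution is the proof. We keep the form of the eigenfunction from [FV] and the usual optional stopping argument. The simplification comes from two observations.

1. *The kernel of the mean formula controls everything.* Let $\kappa=Ie^{-m}/\omega$. The density $\Phi_\lambda$ whose Laplace transform appears in (2) satisfies
$$\kappa(z)\le\Phi_\lambda(z)\le\kappa(z)\exp\Big\{\lambda\int_0^z\kappa\Big\},$$
and $\kappa(\infty)=0$ by l'Hôpital's rule. This settles convergence and boundary terms at once. It also gives $\Phi_\lambda\to\kappa$ as $\lambda\downarrow0$, which yields the mean.

2. *The function $\exp\{-\int_0^sy_\lambda\}$ is an average of $1/f$.* This is formula (12) below. It gives the sign of $y_\lambda$, its integrability at $0$ and identity (3) together.

The proof uses no dual process, boundary classification, time change, resolvent or partial differential equation. Beyond the existence of $Z$, it needs only calculus, Itô's formula and optional stopping. It does not cover the more general models of [FV].

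The underlying devices are classical. The series in Step 1 and its exponential bound are of the kind used in Feller's test for explosions [KS, §5.5]. Step 3 uses a standard Lyapunov argument, and Step 5 starts from reduction of order [Ha, Chapter XI].

## 3. Proof

Steps 1–4 construct a function $H_\lambda$ and prove the eigenvalue equation and the passage-time formulas for it. Step 5 constructs $y_\lambda$ and shows that $H_\lambda=h_\lambda$.

### Step 1. The two-sided bound

For continuous $F\ge0$ on $[0,\infty)$ and $z>0$, set

$$
JF(z)=\frac{e^{-m(z)}}{\omega(z)}\int_0^ze^{m(u)}F(u)\,du,\qquad \kappa=J1=\frac{I}{\omega e^m},\qquad A(z)=\int_0^z\kappa(u)\,du .
$$

Clearly $\kappa(0+)=1/c$. Since $\psi$ is convex and $\psi(0)=0<\psi(\vartheta)$, we have $\psi(\infty)=\infty$. Also $\omega e^m\to\infty$, so l'Hôpital's rule gives

$$
\lim_{z\to\infty}\kappa(z)=\lim_{z\to\infty}\frac1{\omega'(z)+\psi(z)}=0 .
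$$

Hence $\kappa$ is bounded, and $A(z)=o(z)$ as $z\to\infty$.

Define $f_0=1$ and $f_{n+1}(z)=\int_0^zJf_n(u)\,du$. If $F$ is non-decreasing, then $JF\le\kappa F$. By induction, each $f_n$ is therefore continuous and non-decreasing, with $0\le f_n\le A^n/n!$.

So $f=\sum_{n\ge0}\lambda^nf_n$ converges locally uniformly and is non-decreasing. Put $\Phi_\lambda=Jf$. Summing the recursion and the bounds gives

$$
f(z)=1+\lambda\int_0^z\Phi_\lambda(u)\,du,\qquad 1\le f\le e^{\lambda A},\qquad \boxed{\ \kappa\le\Phi_\lambda\le\kappa\,e^{\lambda A}\ } \tag{6}
$$

In particular, $f(z)$ and $\Phi_\lambda(z)$ are $O(e^{\varepsilon z})$ on $(0,\infty)$ for every $\varepsilon>0$.

### Step 2. The eigenfunction

For $x\ge0$ let

$$
H_\lambda(x)=1+\lambda\int_0^\infty e^{-xz}\Phi_\lambda(z)\,dz. \tag{7}
$$

By Step 1, $H_\lambda$ is finite, positive, decreasing and smooth on $(0,\infty)$, and $H_\lambda(0+)=H_\lambda(0)=f(\infty)$. By Tonelli's theorem, $H_\lambda(x)=x\int_0^\infty e^{-xz}f(z)\,dz$ for $x>0$.

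Applying $\mathcal U$ to $x\mapsto e^{-xz}$ gives

$$
\big(x\psi(z)+x^2\omega(z)\big)e^{-xz}=-x\,\omega(z)e^{m(z)}\,\partial_z\big(e^{-xz-m(z)}\big).
$$

For $x>0$ we may apply $\mathcal U$ under the integral in (7), by Step 1 and the inequality $|e^{-zu}-1+zu\mathbf 1_{\{u<1\}}|\le(1+z^2)(1\wedge u^2)$. Since $(\omega e^m\Phi_\lambda)'=e^mf$, one integration by parts gives

$$
\mathcal UH_\lambda(x)=-\lambda x\int_0^\infty(\omega e^m\Phi_\lambda)(z)\,\partial_z\big(e^{-xz-m(z)}\big)\,dz
=\lambda x\int_0^\infty e^{-xz}f(z)\,dz=\lambda H_\lambda(x). \tag{8}
$$

The boundary term is a multiple of $\omega(z)\Phi_\lambda(z)e^{-xz}$. It vanishes at both ends, by Step 1 and because $\omega(0)=0$.

### Step 3. The Laplace transform

Let $q\ge0$, and let $F\in C^2([0,\infty))$ be such that $\int_{[1,\infty)}|F(x+u)-F(x)|\,\mu(du)$ is locally bounded in $x$. By Itô's formula, the process

$$
e^{-qt}F(Z_t)-\int_0^te^{-qs}(\mathcal UF-qF)(Z_s)\,ds, \tag{9}
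$$

stopped at $\tau_n$, is a local martingale.

*Non-explosion.* By (H) we may take $q=0$ and $F(x)=\log(1+x)$. Concavity gives

$$
\mathcal UF(x)\le x\left[\frac{b-cx}{1+x}+\int_{[1,\infty)}\log\Big(1+\frac u{1+x}\Big)\mu(du)\right].
$$

The bracket is bounded and tends to $-c<0$ as $x\to\infty$. So $\mathcal UF\le C$ for some constant $C\ge0$. Localization and Fatou's lemma give

$$
\log(1+n)\,\mathbb P_x(\tau_n\le t)\le\mathbb E_x[F(Z_{t\wedge\tau_n})]\le F(x)+Ct .
$$

Hence $\tau_n\to\infty$ almost surely.

*Levels $0<a\le x$.* Since $Z$ has no negative jumps, $Z_{t\wedge T_a}\ge a$, and $Z_{T_a}=a$ on $\{T_a<\infty\}$. Use (9) with $q=\lambda$ and a $C^2$ function equal to $H_\lambda$ on $[a/2,\infty)$. By (8), the process $e^{-\lambda(t\wedge T_a)}H_\lambda(Z_{t\wedge T_a})$ is a local martingale. It is a martingale because $H_\lambda$ is bounded on $[a,\infty)$. Letting $t\to\infty$ gives

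$$
\mathbb E_x\big[e^{-\lambda T_a}\big]=H_\lambda(x)/H_\lambda(a). \tag{10}
$$

*The level $0$.* As $a\downarrow0$, the times $T_a$ increase to a limit $T\le T_0$. On $\{T<\infty\}$ they increase strictly and $Z_{T-}=0$, because $Z_{T_a}=a$. Equation (1) allows no jump from $0$, so $Z_T=0$ on this event. Thus $T=T_0$ almost surely, and (10) extends to $a=0<x$.

If $\mathbb P_x(T_0<\infty)>0$, the left side of (10) with $a=0$ is positive, so $H_\lambda(0)<\infty$. The case $x=a=0$ of (10) is then trivial.

### Step 4. The mean

For $0<a\le x$, equations (7) and (10) give

$$
\mathbb E_x\left[\frac{1-e^{-\lambda T_a}}{\lambda}\right]=\frac1{H_\lambda(a)}\int_0^\infty\big(e^{-az}-e^{-xz}\big)\Phi_\lambda(z)\,dz .
$$

Let $\lambda\downarrow0$. The left side increases to $\mathbb E_x[T_a]$. By (6), $\Phi_\lambda\to\kappa$ pointwise, and $\Phi_\lambda\le\kappa e^{A}$ for $\lambda\le1$. Dominated convergence gives $H_\lambda(a)\to1$ and

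$$
\mathbb E_x[T_a]=\int_0^\infty\big(e^{-az}-e^{-xz}\big)\kappa(z)\,dz. \tag{11}
$$

Monotone convergence extends (11) to $a=0$. Inserting the definition of $\kappa$ and using Tonelli's theorem gives (5). This proves (iv).

### Step 5. The Riccati form

Let $G(s)=\int_0^sf(\varphi(t))\,dt$. Then

$$
G(I(z))=\int_0^ze^{m(u)}f(u)\,du=\omega(z)e^{m(z)}\Phi_\lambda(z).
$$

Together with $f'=\lambda\Phi_\lambda$ and $\varphi'=e^{-m\circ\varphi}$, this gives $G''=\lambda r^2G$ on $(0,\infty)$. Moreover, $G'=f\circ\varphi$ increases from $1$ to $f(\infty)$. So $G(s)\ge s$, and $G$ is an increasing bijection of $[0,\infty)$.

For $s>0$ put $Q(s)=\int_s^\infty G(t)^{-2}dt$ and $D=GQ$. Direct differentiation gives

$$
D''=\lambda r^2D,\qquad (G/D)'=(1/Q)'=D^{-2}.
$$

The substitution $v=G(s)/G(t)$ turns $D$ into an average:

$$
\boxed{\ D(s)=\int_0^1\frac{dv}{G'\big(G^{-1}(G(s)/v)\big)}\ } \tag{12}
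$$

For each $v$, the integrand decreases from $1$ to $1/f(\infty)$ as $s$ runs from $0$ to $\infty$. By bounded convergence, so does $D$.

It follows that $y_\lambda:=-D'/D$ is non-negative and solves $y'=y^2-\lambda r^2$. Since $D(0+)=1$, it is integrable at $0$, and

$$
D(s)=e^{-\int_0^sy_\lambda},\qquad G(s)=D(s)\int_0^s\frac{dt}{D(t)^2}.
$$

Take $s=I(z)$ and substitute $t=I(u)$ to get

$$
\Phi_\lambda(z)=\frac{e^{-m(z)}}{\omega(z)}\,e^{-\int_0^{I(z)}y_\lambda}\int_0^ze^{\,m(u)+2\int_0^{I(u)}y_\lambda}\,du .
$$

So (2) and (7) define the same function, and

$$
h_\lambda(0)=f(\infty)=1/D(\infty)=e^{\int_0^\infty y_\lambda}.
$$

It remains to check that $y_\lambda$ is the solution described in (i).

*It vanishes at infinity.* Since $r(I(z))^2=e^{-2m(z)}/\omega(z)$, the function $r$ decreases to $0$ on $[I(\vartheta),\infty)$. Since $D$ is positive, convex and decreasing, $D'(\infty)=0$. Hence, for $s\ge I(\vartheta)$,

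$$
D'(s)^2=\int_s^\infty\lambda r(t)^2\big(-2D(t)D'(t)\big)\,dt\le\lambda r(s)^2D(s)^2 .
$$

That is, $y_\lambda(s)\le\sqrt\lambda\,r(s)$, which tends to $0$.

*It is unique.* Let $\tilde y$ be another non-negative solution vanishing at infinity, and put $d=y_\lambda-\tilde y$. Then $(d^2)'=2(y_\lambda+\tilde y)d^2\ge0$ and $d(\infty)=0$, so $d=0$.

This proves (i) and (3). Since $h_\lambda=H_\lambda$, Steps 2 and 3 give the rest of (ii) and all of (iii). ∎

## 4. Two remarks

Neither remark is needed for the theorem.

**The rest of the Riccati lemma.** The other assertions of [LP, Lemma 1.5] also follow. From $D''>0$ and $D'\le0$ we get $D'<0$, so $y_\lambda>0$. As $s\downarrow0$ we have $r(s)^2\sim1/(cs)$. Integrating $-y_\lambda'\le\lambda r^2$ then gives $y_\lambda(s)=O(\log(1/s))=o(r(s))$. Thus $y_\lambda\le\sqrt\lambda\,r$, and hence $y_\lambda'\le0$, near $0$ as well as near infinity.

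**Uniform bounds.** By (6), $1+\lambda A(\infty)\le h_\lambda(0)\le e^{\lambda A(\infty)}$. By (11),

$$
\sup_{x>0}\mathbb E_x[T_0]=A(\infty),\qquad \sup_{x\ge a}\mathbb E_x[T_a]=\int_0^\infty e^{-az}\kappa(z)\,dz\sim\frac1{ca}\quad(a\to\infty).
$$

So if extinction has positive probability from one starting point $x>0$, then it is almost sure from every starting point, and the mean extinction time is bounded. Only the logarithmic moment in (H) is needed for this.
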